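\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\nde}{\mathrm{nde}}
\newcommand{\nie}{\mathrm{nie}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
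\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vecc}{vec}

\title{Principal Components Network Regression\\ at Every Sublinear Embedding Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Principal components network regression uses $k$ eigenvectors of an adjacency matrix in place of unobserved latent positions. Hayes, Fredrickson and Levin proved that it is asymptotically normal when $k$ equals the latent dimension $d$, and observed in simulations that a larger $k$ does no harm. We prove this for the whole range $d\le k=o(n)$, on networks with $n$ nodes and expected degree $\omega(\sqrt n)$. Uniformly over this range, the regression coefficients, the natural direct and indirect effects and their robust standard errors are asymptotically equivalent to those based on the true latent positions. The dimension may therefore be chosen after seeing the outcomes. The edge noise may have heterogeneous variances and need not have exponential tails. Neither condition can be weakened. At degree $O(\sqrt n)$ the bias is not negligible, and when $k$ is a fixed fraction of $n$, however small, even root-$n$ consistency can fail. The proof rests on a cancellation between eigenvectors with positive and negative eigenvalues.
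\end{abstract}

\section{Introduction}

People who are linked in a social network tend to share unobserved traits, and these traits can confound or mediate causal effects \citep{shalizi2011}. A common response is to embed the network and use the embedding as a regressor \citep{le2022,mcfowland2023}. \citet{hayes2025} gave a general theory for this procedure. Their main theorem says that least squares on the adjacency spectral embedding has the same normal limit as least squares on the true latent positions, and that the usual robust standard errors apply. They state it for dense random dot product graphs and extend it to sub-gamma edge noise, noting that for binary networks their assumptions require average degree $\omega(\sqrt n\log n)$.

That theorem takes the embedding dimension $k$ to be the true dimension $d$, or a consistent estimate of it. In practice $d$ is hard to determine. \citet{hayes2025} advise analysts to err upward and to look for a plateau in the estimates as $k$ varies, and they support this advice by simulation. A proof must handle eigenvectors that come from the noise and have no eigengap. These eigenvectors are not independent of the regressors, since the noise variances depend on the latent positions, which depend on the treatment.

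This paper has two main results. The first is that the oracle property holds simultaneously for all $k$ between $d$ and any $k_n=o(n)$, provided the expected degree is $\omega(\sqrt n)$ (Theorems~\ref{thm:main} and~\ref{thm:causal}). The entire curve of estimates against $k$ is flat to order $o_p(n^{-1/2})$, so any rule that selects a point on it gives valid inference. We need no logarithmic margin in either condition, no regularity of the edge variances, and only about eight moments of the edge noise.

The second is that this range is exact (Theorem~\ref{thm:sharp}). In rank-one random dot product graphs the two conditions are necessary as well as sufficient. One might hope that a dimension proportional to $n$ costs only efficiency. We show that this is false: a single eigenvector inside a gap of the noise spectrum can create a bias much larger than $n^{-1/2}$.

A heuristic count shows why delocalization of eigenvectors is not enough. Write $\Delta$ for the degree. A delocalized noise eigenvector has correlation about $n^{-1/2}$ with a covariate and about $(n\Delta)^{-1/2}$ with the latent positions. Summing absolute values over $k$ eigenvectors bounds the bias by $k/(n\sqrt\Delta)$, which is negligible only for $k=o(\sqrt{n\Delta})$. The rest of the range comes from signs. The embedding orders eigenvalues by magnitude, and the leading contributions of the positive and the negative eigenvalues cancel.

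Several lines of work are close to ours. For $k=d$, \citet{cai2022} identified the sparsity bias of regression on eigenvector centrality, and \citet{li2025} and \citet{li2026} studied regression on spectral embeddings of sparse graphs. The last of these obtains the conditions $\Delta\gg\sqrt{n\log n}$ for normality and $\Delta\gg\sqrt n$ for negligible bias, so the location of the threshold at $k=d$ is not new. For $k>d$, \citet{chang2024} allow over-selection in a network autoregression whose exogenous covariates are Gaussian and independent of the network. \citet{taing2026} prove delocalization of the trailing eigenvectors under a common noise variance and deduce consistency of an over-specified embedding. In factor models, \citet{moon2015} and \citet{liao2026} prove that a fixed number of redundant factors leaves inference valid. The latter use anisotropic local laws, as we do. We know of no earlier result that is uniform over all $k=o(n)$.

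Our random matrix arguments follow the resolvent method of \citet{erdos2013} and \citet{ajanki2017,ajanki2019}. The local law of \citet{ajanki2017} assumes a bounded solution of the self-consistent equation and loses small powers of $n$. We can afford neither, and so we prove the estimates we need directly.

\subsection*{Notation}
For $u\in\mathbb C^n$ put $\av u=n^{-1}\sum_iu_i$, $|u|_r=\av{|u|^r}^{1/r}$ and $|u|_\infty=\max_i|u_i|$. For matrices with $n$ rows, $\ip UV=n^{-1}U^TV$, and $|U|_r$ is the largest $|\cdot|_r$ norm of a column. Products and quotients of vectors are entrywise, and a vector multiplies a matrix column by column. The Euclidean and spectral norms are $\|\cdot\|$. The constants $c,C>0$ do not depend on $n$ and may change between occurrences.

\section{Mediation in a Low-Rank Network Model}

Node $i$ has an outcome $Y_i$, a binary treatment $T_i$, controls $\bC_i\in\R^{1\times p}$ and a latent position $X_i\in\R^{1\times d}$, with $p$ and $d$ fixed. Write $W=[\,1\ \ T\ \ \bC\,]$ and $D=[\,W\ \ X\,]$.

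\begin{assumption}[Regression models]\label{ass:reg}
The rows $(D_i,Y_i)$ are i.i.d.\ from a fixed law, and
\[
Y=W\beta_w+X\beta_x+\eps,\qquad X=W\Theta+\xi,\qquad \E[\eps_i\mid D_i]=0,\qquad \E[\xi_i\mid W_i]=0 .
\]
Moreover $\E\|D_i\|^5<\infty$ and $\E[\eps_i^4\mid D_i]\le C$, and the matrices $\E[\eps_i^2D_i^TD_i]$ and $\E[\xi_i^T\xi_i\otimes W_i^TW_i]$ are nonsingular.
\end{assumption}

Let $\beta_t$ be the entry of $\beta_w$, and $\theta_t$ the row of $\Theta$, that belong to $T$. Under consistency, positivity and sequential ignorability, the natural direct and indirect effects of treatment are
\[
\Psi_\nde=\beta_t,\qquad \Psi_\nie=\theta_t\beta_x
\]
\citep{vanderweele2014,hayes2025}. We use the causal assumptions only for this interpretation.

\begin{assumption}[Network]\label{ass:net}
The observed symmetric matrix is $A=\rho_nXX^T+E$ with $\rho_n>0$. Given $D$, the entries $E_{ij}$, $i\le j$, are independent of each other and of $\eps$, and have mean zero for $i<j$. For some sequence $\sigma_n>0$ and constants $c,L>0$:
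\begin{enumerate}
\item[(a)] $\E[E_{ij}^2\mid D]\le\sigma_n^2$ for all $i\le j$;
\item[(b)] $\sum_{i\ne j}\E[E_{ij}^2\mid D]\ge cn^2\sigma_n^2$ with probability tending to one;
\item[(c)] $\sum_{i\le j}\E\big[E_{ij}^2\,1\{|E_{ij}|>L\sigma_nn^{1/4}\}\mid D\big]=o_p(\sigma_n^2\sqrt n)$.
\end{enumerate}
We call $\Delta_n=n\rho_n^2/\sigma_n^2$ the \emph{effective degree}.
\end{assumption}

The variances may depend on $D$ in any way, and may vanish on large blocks. Part (b) only asks that their average be comparable to their maximum. It excludes noiseless networks, whose trailing eigenvectors are arbitrary.

\begin{example}[Random dot product graph]\label{ex:rdpg}
Suppose $X_iX_j^T\in[0,1]$ for all $i,j$ and $\rho_n\le1$. Given $D$ and $\eps$, let $A_{ij}$ be independent Bernoulli$(\rho_nX_iX_j^T)$ for $i<j$, and let $A_{ii}=0$. Take $\sigma_n^2=\rho_n$, so that $\Delta_n=n\rho_n$ is the order of the expected degree. Part (a) holds, and (c) holds with $L=1$ once $n\rho_n\ge\sqrt n$. Part (b) holds if $\limsup\rho_n<1$, or if $X_1X_2^T$ is not almost surely in $\{0,1\}$.
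\end{example}

\begin{example}[Weighted networks]
Part (c) holds if the variables $(E_{ij}/\sigma_n)^8$ are uniformly integrable given $D$. This includes $(\nu_n,b_n)$-sub-gamma noise with $\sigma_n^2=\nu_n+b_n^2$, and also noise with polynomial tails.
\end{example}

\section{Estimation Theory for an Over-Specified Embedding}

\subsection{Regression Coefficients}

\begin{definition}[Embedding]
Order the eigenvalues of $A$ by decreasing magnitude, and choose orthonormal eigenvectors by any rule that depends only on $A$. Let $\hat U_k$ hold the first $k$ eigenvectors, and let the diagonal matrix $\hat S_k$ hold the magnitudes of their eigenvalues. Set
\[
\hat X^{(k)}=\rho_n^{-1/2}\hat U_k\hat S_k^{1/2},\qquad P_k=\hat U_k\hat U_k^T,\qquad M_k=I-P_k .
\]
\end{definition}

The factor $\rho_n^{-1/2}$ only fixes units. It cancels from the coefficients of $W$, from both causal estimates and from their standard errors.

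\begin{definition}[Regression estimators]
Let $\hat\beta^{(k)}=(\hat\beta_w^{(k)},\hat\beta_x^{(k)})$ be the least squares coefficients of $Y$ on $\hat D=[\,W\ \ \hat X^{(k)}]$, with residuals $\hat\eps^{(k)}$. Let $\hat\Theta^{(k)}$ be those of $\hat X^{(k)}$ on $W$, with residuals $\hat\xi$. The Huber--White estimator for $\hat\beta^{(k)}$ is
\[
\hat\Sigma_\beta^{(k)}=\ip{\hat D}{\hat D}^{-1}\ip{\hat\eps^{(k)}\hat D}{\hat\eps^{(k)}\hat D}\ip{\hat D}{\hat D}^{-1}.
\]
The estimator $\hat\Sigma_\Theta^{(k)}$ for $\vecc\hat\Theta^{(k)}$ has $(j,l)$ block $\ip WW^{-1}\ip{\hat\xi_{\cdot j}W}{\hat\xi_{\cdot l}W}\ip WW^{-1}$. A tilde marks the oracle version of any of these quantities, computed with $X$ in place of $\hat X^{(k)}$.
\end{definition}

Under Assumption~\ref{ass:reg}, $\sqrt n(\tilde\beta-\beta)$ and $\sqrt n\vecc(\tilde\Theta-\Theta)$ are jointly asymptotically normal. Their limiting covariances $\Sigma_\beta$ and $\Sigma_\Theta$ are nonsingular and are consistently estimated by $\tilde\Sigma_\beta$ and $\tilde\Sigma_\Theta$ \citep{white1980}. The two limits are uncorrelated because $\E[\eps_i\mid D_i]=0$.

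Only the first $d$ columns of the embedding have a population counterpart. Let $\bar\beta^{(k)}$ consist of the first $p+2+d$ entries of $\hat\beta^{(k)}$, and let $\bar\Sigma^{(k)}$ be the matching block of $\hat\Sigma_\beta^{(k)}$. The first $d$ columns of $\hat\Theta^{(k)}$ and their covariance block do not depend on $k$. They equal $\hat\Theta^{(d)}$ and $\hat\Sigma^{(d)}_\Theta$.

\begin{theorem}\label{thm:main}
Suppose Assumptions~\ref{ass:reg} and~\ref{ass:net} hold, $\Delta_n/\sqrt n\to\infty$, and $d\le k_n=o(n)$. There are $d\times d$ orthogonal matrices $Q=Q_n$ such that, with $\bQ=\operatorname{diag}(I_{p+2},Q)$,
\begin{gather}
\max_{d\le k\le k_n}\Big\{\sqrt n\,\|\bQ\bar\beta^{(k)}-\tilde\beta\|+\|\bQ\bar\Sigma^{(k)}\bQ^T-\Sigma_\beta\|\Big\}=o_p(1),\label{eq:main}\\
\sqrt n\,\|\hat\Theta^{(d)}Q^T-\tilde\Theta\|+\|(Q\otimes I)\hat\Sigma^{(d)}_\Theta(Q\otimes I)^T-\Sigma_\Theta\|=o_p(1).\label{eq:mainTheta}
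\end{gather}
Hence, for every random $\hat k$ with $\mathbb P(d\le\hat k\le k_n)\to1$,
\[
\sqrt n\,\big(\bQ\bar\Sigma^{(\hat k)}\bQ^T\big)^{-1/2}\big(\bQ\bar\beta^{(\hat k)}-\beta\big)\to N(0,I)
\]
in distribution, and likewise for $\vecc(\hat\Theta^{(d)}Q^T)$.
\end{theorem}

\begin{remark}[Choosing the dimension]
The rule $\hat k$ may depend on $Y$, as the search for a plateau does. One may also skip rank estimation and take any deterministic $k\to\infty$ with $k=o(n)$, such as $k=\lceil\log n\rceil$.
\end{remark}

\begin{remark}[Comparison of hypotheses]
Three of our hypotheses go beyond those of \citet{hayes2025}: Assumption~\ref{ass:net}(b), the conditional form of the bound on $\eps_i^4$, and the fifth moment of $X_i$, which is automatic in Example~\ref{ex:rdpg}. They are needed only for the extra eigenvectors. When $k_n=d$, the conclusions follow from Lemma~\ref{lem:lead} below with unconditional fourth moments.
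\end{remark}

\subsection{Causal Effects}

An analyst who does not know $d$ must use all $k$ coordinates to estimate the indirect effect.

\begin{definition}[Causal estimators]
Suppressing the superscript $(k)$ on the right-hand sides, set
\begin{align*}
\hat\Psi^{(k)}_\nde&=\hat\beta_t,& (\hat\sigma^{(k)}_\nde)^2&=\hat\Sigma_{\beta_t},\\
\hat\Psi^{(k)}_\nie&=\hat\theta_t\hat\beta_x,& (\hat\sigma^{(k)}_\nie)^2&=\hat\beta_x^T\hat\Sigma_{\theta_t}\hat\beta_x+\hat\theta_t\hat\Sigma_{\beta_x}\hat\theta_t^T ,
\end{align*}
where $\hat\Sigma_{\beta_t}$, $\hat\Sigma_{\beta_x}$ and $\hat\Sigma_{\theta_t}$ are the relevant blocks of $\hat\Sigma^{(k)}_\beta$ and $\hat\Sigma^{(k)}_\Theta$.
\end{definition}

\begin{theorem}\label{thm:causal}
Under the conditions of Theorem~\ref{thm:main}, for $\star\in\{\nde,\nie\}$,
\[
\max_{d\le k\le k_n}\Big\{\sqrt n\,|\hat\Psi_\star^{(k)}-\tilde\Psi_\star|+|\hat\sigma_\star^{(k)}-\tilde\sigma_\star|\Big\}=o_p(1).
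\]
For every $\hat k$ as in Theorem~\ref{thm:main}, $\sqrt n(\hat\Psi_\star^{(\hat k)}-\Psi_\star)/\hat\sigma_\star^{(\hat k)}\to N(0,1)$ in distribution, provided in the case $\star=\nie$ that $\theta_t$ and $\beta_x$ are not both zero.
\end{theorem}

\section{Necessity of the Degree and Dimension Conditions}

In this section $\hat\beta_w^{(k)}$ is any solution of the normal equations $\ip W{M_k(Y-W\hat\beta_w^{(k)})}=0$.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] In Example~\ref{ex:rdpg} under Assumption~\ref{ass:reg}, let $d=1$, $\beta_x\ne0$ and $\log n\le n\rho_n=O(\sqrt n)$. Then $\|\hat\beta_w^{(1)}-\tilde\beta_w\|\ge c/(n\rho_n)$ with probability tending to one.
\item[(b)] In Example~\ref{ex:rdpg} under Assumption~\ref{ass:reg}, suppose $\Var(T_i\mid X_i,\bC_i)$ and $\Var(\eps_i\mid D_i)$ are bounded away from zero. If $k/n\to\kappa\in(0,1)$, then $\sqrt n(\hat\beta^{(k)}_w-\tilde\beta_w)$ does not tend to zero in probability.
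\item[(c)] For every $\kappa\in(0,1)$ there is a model with $d=1$ and Gaussian edge noise that satisfies Assumptions~\ref{ass:reg} and~\ref{ass:net} and has the following property. If $\Delta_n\to\infty$ and $\Delta_n=o(n)$, then with probability tending to one
\[
\max_{1\le k\le\kappa n}\|\hat\beta_w^{(k)}-\beta_w\|\ge c\,\Delta_n^{-1/2}\gg n^{-1/2}.
\]
\end{enumerate}
\end{theorem}

Part (a) is the measurement-error bias studied by \citet{cai2022}; we include a short proof in our setting. Applying (a) and (b) along subsequences gives a characterization.

\begin{corollary}
In Example~\ref{ex:rdpg} under Assumptions~\ref{ass:reg} and~\ref{ass:net}(b), let $d=1$, $\beta_x\ne0$ and $n\rho_n\ge\log n$. Suppose the two conditional variances in Theorem~\ref{thm:sharp}(b) are bounded away from zero. Then $\max_{1\le k\le k_n}\sqrt n\|\hat\beta_w^{(k)}-\tilde\beta_w\|=o_p(1)$ if and only if $n\rho_n/\sqrt n\to\infty$ and $k_n/n\to0$.
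\end{corollary}

\section{Discussion}

\textbf{An upper bound on the dimension is enough.} Above degree $\sqrt n$, any sublinear number of extra components is asymptotically free, and so is selecting among them. The statement is first-order, and in a finite sample the ratio $k/n$ should be kept small.

\textbf{Components should be ordered by magnitude.} Our proof uses this convention in an essential way. It does not apply to the $k$ algebraically largest eigenvalues.

\textbf{The limits belong to this estimator.} Theorem~\ref{thm:sharp} does not rule out bias-corrected procedures on sparser networks. We also do not treat a growing latent dimension $d$.

\appendix

\section{Proof of Theorem~\ref{thm:main}}

Put $q=n^{1/4}$, so that $|u|_4\le q|u|_2$ for every $u$. Unless stated otherwise, maxima over $k$ range over $d\le k\le k_n$. Let $\cH$ be the class of real symmetric $n\times n$ random matrices $H$ whose entries on and above the diagonal are independent and satisfy
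\[
\E H_{ij}=0\ \ (i\ne j),\qquad \E H_{ij}^2\le 1/n,\qquad |H_{ij}|\le L/q .
\]
Write $S_{ij}=\E H_{ij}^2$ for $i\ne j$, and $S_{ii}=0$. The theorem follows from three elementary lemmas, proved in Section~\ref{app:elem}, and one proposition, proved in Section~\ref{app:prop}.

\begin{lemma}[Truncation]\label{lem:trunc}
Let $\gamma=\sqrt{\Delta_n}/2$. Under Assumption~\ref{ass:net}, for $D$ outside an event of vanishing probability, there is a matrix $H$ with the following properties given $D$. It lies in $\cH$, is independent of $\eps$, and has $\sum_{ij}S_{ij}\ge cn$. With probability tending to one, $\|H\|\le4$ and $A/(2\sigma_n\sqrt n)$ equals
\[
\bar A=\gamma XX^T/n+H .
\]
\end{lemma}

\begin{lemma}[Leading components]\label{lem:lead}
Suppose $A/(n\rho_n)=XX^T/n+H/\gamma$, where $\gamma\to\infty$ and $\|H\|=O_p(1)$. Suppose that, given $(D,\eps)$, $H$ has independent entries up to symmetry, centered off the diagonal, with second moments at most $1/n$. Then for some orthogonal $Q$ the matrix $\check X=\hat X^{(d)}Q^T$ satisfies
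\[
|\check X-X|_2=O_p(\gamma^{-1}),\qquad \ip{[\,D\ \ \eps\,]}{\check X-X}=O_p(\gamma^{-2}+n^{-1/2}\gamma^{-1}).
\]
\end{lemma}

\begin{lemma}[Maximal inequality; cf.\ \citealp{moricz1976}]\label{lem:max}
Let $U_0=0,U_1,\dots,U_r$ be random elements of a normed space, and let $a_j\ge0$. If $\E\|U_k-U_l\|^4\le(\sum_{l<j\le k}a_j)^2$ for all $l<k$, then $\E\max_{k\le r}\|U_k\|^4\le7^4(\sum_ja_j)^2$.
\end{lemma}

\begin{proposition}[Extra components]\label{prop:extra}
Let $H\in\cH$ with $\sum_{ij}S_{ij}\ge cn$. Let $X$ and $W$ be deterministic, with $|X|_5,|W|_5\le C$ and $\ip XX\succeq cI$. Let $\gamma\to\infty$ and $k_n=o(n)$, and compute $M_k$ from $\bar A$. Then $\bar A$ has rank larger than $k_n$ with probability tending to one, and
\begin{enumerate}
\item[(i)] $\max_k\|\ip W{M_kX}\|=O_p\big((\gamma q)^{-1}+\gamma^{-2}\big)$;
\item[(ii)] $|(M_d-M_{k_n})W|_2=o_p(1)$;
\item[(iii)] $\max_k\big(|M_kW|_4+\gamma|M_kX|_4\big)=O_p(q^{1/2})$.
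\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:trunc} we may replace $A$ by $2\sigma_n\sqrt n\bar A$. By the law of large numbers, Proposition~\ref{prop:extra} applies conditionally on $D$, outside an event of vanishing probability. The degree condition says that $\gamma/q\to\infty$. Let
\[
R=W-X\ip XX^{-1}\ip XW,\qquad V_k=(M_d-M_k)W .
\]
Lemma~\ref{lem:lead} gives $|M_dW-R|_2=O_p(\gamma^{-1})$, and therefore
\begin{equation}\label{eq:l4lead}
|M_dW-R|_4+|\check X-X|_4=O_p(q/\gamma)=o_p(1).
\end{equation}

\emph{Step 1: the regression errors.} Condition on $(D,A)$. For deterministic $a$ we have $\E(a^T\eps)^4\le C\|a\|^4$. Let $\zeta_i=\max_{k\le k_n}|(P_k\eps)_i|$. The increments $P_k-P_{k-1}$ are mutually orthogonal projections, so Lemma~\ref{lem:max} gives $\E\zeta_i^4\le C(P_{k_n})_{ii}^2$. Thus $\E\zeta_i^4\le C$ and $\E|\zeta|_4^4\le Ck_n/n\to0$.

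For a column $v_k$ of $V_k$, the quantity $|v_k-v_l|_2^2$ is additive over intervals $(l,k]$. The fourth moment of $\sqrt n\ip{v_k-v_l}\eps$ is at most $C|v_k-v_l|_2^4$. By Minkowski's inequality, so is that of $|(|\eps|+\zeta)(v_k-v_l)|_2$. Lemma~\ref{lem:max} and Proposition~\ref{prop:extra}(ii) now give
\begin{equation}\label{eq:maxeps}
\max_k\sqrt n\|\ip{V_k}\eps\|+\max_k|(|\eps|+\zeta)V_k|_2=O_p(|V_{k_n}|_2)=o_p(1).
\end{equation}

\emph{Step 2: point estimates.} Put $\Omega_k=\ip W{M_kW}$ and $\tilde\Omega=\ip RR$. The normal equations read
\begin{equation}\label{eq:normal}
\Omega_k(\hat\beta_w^{(k)}-\beta_w)=\ip W{M_kX}\beta_x+\ip{M_kW}\eps,\qquad \tilde\Omega(\tilde\beta_w-\beta_w)=\ip R\eps .
\end{equation}
The matrix $\tilde\Omega$ has a nonsingular limit, and $\max_k\|\Omega_k-\tilde\Omega\|=o_p(1)$ because $|V_k|_2\le|V_{k_n}|_2$. By Proposition~\ref{prop:extra}(i), the first term on the right is $o_p(q^{-2})=o_p(n^{-1/2})$, uniformly in $k$. Also $M_kW=R+(M_dW-R)-V_k$, and $\ip{M_dW-R}\eps=O_p(n^{-1/2}\gamma^{-1})$ by its conditional variance. With \eqref{eq:maxeps} we obtain
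\begin{equation}\label{eq:betaw}
\max_k\|\hat\beta_w^{(k)}-\tilde\beta_w\|=o_p(n^{-1/2}).
\end{equation}
The extra columns of the embedding are orthogonal to $\check X$. Hence the last $d$ entries of $\bQ\bar\beta^{(k)}$ are $\ip{\check X}{\check X}^{-1}\ip{\check X}{Y-W\hat\beta_w^{(k)}}$, and $\tilde\beta_x$ is the same expression in $X$ and $\tilde\beta_w$. Likewise $\hat\Theta^{(d)}Q^T-\tilde\Theta=\ip WW^{-1}\ip W{\check X-X}$. Lemma~\ref{lem:lead} and \eqref{eq:betaw} give the claims on point estimates in \eqref{eq:main} and \eqref{eq:mainTheta}.

\emph{Step 3: residuals.} We have $\hat\eps^{(k)}=\eps-P_k\eps+r_k$, where $r_k=M_kX\beta_x-M_kW(\hat\beta_w^{(k)}-\beta_w)$. Proposition~\ref{prop:extra}(iii) gives $\max_k|r_k|_4=O_p(q^{1/2}/\gamma+q^{-3/2})=o_p(q^{-1/2})$ and $\max_k|V_k|_4=O_p(q^{1/2})$. So $\max_k|r_kV_k|_2=o_p(1)$ by H\"older's inequality. Combining this with Step 1 and \eqref{eq:l4lead},
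\begin{equation}\label{eq:resid}
\max_k|\hat\eps^{(k)}-\eps|_4=o_p(1),\qquad \max_k|\hat\eps^{(k)}M_kW-\eps R|_2=o_p(1).
\end{equation}

\emph{Step 4: covariance estimates.} If a block of coefficients equals $\ip aY$, where $a$ depends only on the design, its Huber--White estimator is $\ip{\hat\eps a}{\hat\eps a}$. For $\bQ\bar\beta^{(k)}$ the weights are $a=[\,a_w\ \ a_x\,]$, with
\[
a_w=M_kW\Omega_k^{-1},\qquad a_x=\big(\check X-a_w\ip W{\check X}\big)\ip{\check X}{\check X}^{-1}.
\]
The oracle weights $\tilde a$ have the same form in $R$, $\tilde\Omega$ and $X$. By \eqref{eq:l4lead} and \eqref{eq:resid},
\begin{equation}\label{eq:weights}
\max_k|\hat\eps^{(k)}a-\eps\tilde a|_2=o_p(1),
\end{equation}
and $\ip{\eps\tilde a}{\eps\tilde a}\to\Sigma_\beta$ by the law of large numbers. This completes \eqref{eq:main}. The residuals of $\check X$ and of $X$ on $W$ differ by at most $q|\check X-X|_2=o_p(1)$ in $|\cdot|_4$, and $|W|_4=O_p(1)$. This completes \eqref{eq:mainTheta}. The normal limits follow from Slutsky's theorem.
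\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:trunc}--\ref{lem:max}}\label{app:elem}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
Condition on $D$ and put $b=L\sigma_nq$. Let $\mu_{ij}$ and $v_{ij}$ be the first and second moments of $E_{ij}1\{|E_{ij}|>b\}$, so that $|\mu_{ij}|\le v_{ij}/b$. Replace $E_{ij}$ by $E_{ij}1\{|E_{ij}|\le b\}$. For $i<j$, add an independent variable that equals $b\operatorname{sign}(\mu_{ij})$ with probability $|\mu_{ij}|/b$ and is zero otherwise.

The new entries are bounded by $2b$, centered off the diagonal, and have second moments between $\E E_{ij}^2-2v_{ij}$ and $2\sigma_n^2$. The probability that any entry has changed is at most $2\sum v_{ij}/b^2$, which vanishes by Assumption~\ref{ass:net}(c). Dividing by $2\sigma_n\sqrt n$ gives $H$.

For the norm we use Corollary 3.12 and Remark 3.13 of \citet{bandeira2016}. A symmetric matrix $H'$ with independent centered entries bounded by $b'$, whose variances sum to at most one in each row, satisfies
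\begin{equation}\label{eq:bvh}
\mathbb P(\|H'\|\ge3+x)\le n\exp(-cx^2/b'^2)\qquad(x\ge0).
\end{equation}
Apply this to $H-\E H$, noting that $\|\E H\|\le n^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lead}]
Write $\hat X=\hat X^{(d)}$ and $\Lambda=\ip{\hat X}{\hat X}$. By Weyl's inequality, the $d$ leading eigenvalues of $A/(n\rho_n)$ are positive and bounded away from zero and infinity with probability tending to one. They then form the diagonal of $\Lambda$, and the eigenvector equation is
\begin{equation}\label{eq:eig}
\hat X=XJ+\gamma^{-1}H\hat X\Lambda^{-1},\qquad J=\ip X{\hat X}\Lambda^{-1}.
\end{equation}
So $|\hat X-XJ|_2=O_p(\gamma^{-1})$. Let $r=\gamma^{-2}+n^{-1/2}\gamma^{-1}$. For a column $v$ of $[\,D\ \ \eps\,]$, a second moment bound gives $\ip v{HX}=O_p(n^{-1/2})$. Substituting \eqref{eq:eig} into itself gives $\ip v{\hat X-XJ}=O_p(r)$. It follows that
\[
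\Lambda(I-J^TJ)=\ip{\hat X}{\hat X-XJ}=J^T\ip X{\hat X-XJ}+O_p(\gamma^{-2})=O_p(r).
\]
Thus $J=Q+O_p(r)$, where $Q$ is the orthogonal polar factor of $J$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Use induction on $r$, and let $a=\sum a_j$. Choose $j$ so that $\sum_{l<j}a_l$ and $\sum_{l>j}a_l$ are both at most $a/2$. Then
\[
\max_k\|U_k\|\le\|U_j\|+\Big(\max_{k<j}\|U_k\|^4+\max_{k>j}\|U_k-U_j\|^4\Big)^{1/4}.
\]
The $L^4$ norm of the right side is at most $(1+7\cdot2^{-1/4})\sqrt a\le7\sqrt a$.
\end{proof}

\subsection{Resolvent Estimates}

Write $z=x+\iu\eta$ and $G=(H-z)^{-1}$. We use the following facts from Theorem 2.1 of \citet{ajanki2019}, valid for any symmetric $S$ with entries in $[0,1/n]$. For $\eta>0$, the equation
\[
-1/m_i=z+(Sm)_i,\qquad i=1,\dots,n,
\]
has a unique solution with $\Im m_i>0$. Each $m_i(z)=\int(\lambda-z)^{-1}\mu_i(d\lambda)$ for a symmetric probability measure $\mu_i$ on $[-2,2]$, and $|m|_2\le2/|z|$. Extended by this integral to $\eta<0$, the solution is odd:
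\begin{equation}\label{eq:odd}
m(-z)=-m(z).
\end{equation}
The average $\mu=n^{-1}\sum\mu_i$ has density at most $2/(\pi|\lambda|)$ away from zero, and second moment $n^{-1}\sum_{ij}S_{ij}$. Under the hypotheses of Proposition~\ref{prop:extra} we can therefore fix $c_0\in(0,1)$ with $\mu((c_0,\infty))\ge c_0$. For a large constant $K_0$, define
\[
\cD=\{|x|\le4,\ |z|\ge c_0,\ 2K_0/q\le\eta\le1\},\qquad
\cD'=\{|x|\le5,\ |z|\ge c_0/2,\ K_0/q\le\eta\le2\}.
\]
Since $|m|_\infty\le1/\eta$, interpolation gives $|m|_{10/3}\le C\eta^{-2/5}$ on $\cD'$.

Let $H^{(i)}$ be $H$ with row and column $i$ set to zero, and let $G^{(i)}$ be its resolvent. Note that $H^{(i)}\in\cH$. Let $h_i$ be column $i$ of $H$ with its $i$th entry set to zero. For a vector $v$, put $f_i=h_i^TG^{(i)}v$. Block inversion gives, for $j\ne i$,
\begin{equation}\label{eq:schur}
\begin{gathered}
-1/G_{ii}=z-H_{ii}+h_i^TG^{(i)}h_i,\qquad (Gv)_i=G_{ii}(v_i-f_i),\\
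(Gv)_j=(G^{(i)}v)_j-(G^{(i)}h_i)_j(Gv)_i,\qquad G_{ji}=-(G^{(i)}h_i)_jG_{ii}.
\end{gathered}
\end{equation}
Define the deterministic vectors $g_i=\E G_{ii}$ and $w=z+Sg$, and the errors $Z_i=-1/G_{ii}-w_i$. Fix the moment exponent $s=40$.

The contraction step in the next proof adapts the hyperbolic metric argument of \citet{helton2007} and \citet{ajanki2019}.

\begin{lemma}[Diagonal entries]\label{lem:diag}
If $K_0$ is large enough, then for all $H\in\cH$, $z\in\cD'$ and $i$,
\[
\|Z_i\|_{L^s}\le C/q,\qquad |w_i^{-1}+m_i|\le C(q\eta)^{-2}|m_i|,\qquad |w_i^{-1}|\le2|m_i| .
\]
\end{lemma}

\begin{proof}
Let $\Gamma(z)=\sup_{H\in\cH}n^{-1}\sum_j\|G_{jj}\|_{L^s}^2$, which is finite.

\emph{Step 1: moments of $Z_i$.} With $h=h_i$ and $F$ the off-diagonal part of $G^{(i)}$,
\[
Z_i=-H_{ii}+h^TFh+\sum_j(h_j^2-S_{ij})G^{(i)}_{jj}+\sum_jS_{ij}(G^{(i)}_{jj}-g_j).
\]
The first term is at most $L/q$, and its mean is at most $q^{-2}$ in absolute value. The second and third are centered.

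For the second, decoupling \citep[Theorem 6.1.1]{vershynin2018} bounds its $L^s$ norm by a constant times that of $h^TFh'$, where $h'$ is an independent copy of $h$. We have $\|F\|\le2/\eta$, $\E|h_j|^s\le Cq^{-s-2}$ and $\E\|h'\|^s\le C$. Rosenthal's inequality gives $\E|(Fh')_j|^s\le C\eta^{-s}q^{-s-2}$. A second application gives
\[
\E|h^TFh'|^s\le Cn^{-s/2}\E\|Fh'\|^s+Cq^{-s-2}\sum_j\E|(Fh')_j|^s\le C(q^2\eta)^{-s}\le Cq^{-s}.
\]
For the third, put $\Phi=n^{-1}\sum_j|G^{(i)}_{jj}|^2$. Rosenthal's inequality and $|G^{(i)}_{jj}|\le q$ bound its $s$th moment by $Cq^{-s}\E(\Phi^{s/2}+\Phi)\le Cq^{-s}(1+\Gamma)^{s/2}$.

For the fourth, changing one row and column of $H$ changes $G$ by a matrix of rank at most two and norm at most $2/\eta$. It therefore changes $\sum_jS_{ij}G_{jj}$ by at most $4/(n\eta)$. So the fourth term has mean $O(1/(n\eta))$, and by the bounded differences inequality its $L^s$ norm is at most $C/(\sqrt n\eta)\le C/q$. Altogether
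\begin{equation}\label{eq:Z}
\|Z_i\|_{L^s}\le C(1+\Gamma)^{1/2}/q,\qquad |\E Z_i|\le C/q^2 .
\end{equation}

\emph{Step 2: stability.} Suppose $\epsilon=(1+\Gamma)/(q\eta)^2$ is below a small constant. From the definition of $Z_i$,
\begin{equation}\label{eq:expand}
G_{ii}=-\frac{1+Z_iG_{ii}}{w_i}=-\frac1{w_i}+\frac{Z_i+Z_i^2G_{ii}}{w_i^2}.
\end{equation}
Taking expectations gives $|g_i+1/w_i|\le C\epsilon\eta/|w_i|^2$. Since $|w_i|\ge\eta$, it follows that $-1/g_i=z+\omega_i+(Sg)_i$ with $|\omega_i|\le C\epsilon\eta\le\eta/2$. Let
\[
\kappa=\max_i\frac{|g_i-m_i|}{(\Im g_i\Im m_i)^{1/2}},\qquad y_i=\big\{\Im(-1/g_i)\Im(-1/m_i)\big\}^{1/2}.
\]
The ratio defining $\kappa$ equals $|1/g_i-1/m_i|/y_i$. At a maximizing index, two applications of Cauchy--Schwarz give
\[
\kappa y_i\le|\omega_i|+\kappa\{(S\Im g)_i(S\Im m)_i\}^{1/2}\le|\omega_i|+\kappa(y_i-\eta/\sqrt2).
\]
So $\kappa\le C\epsilon$. Hence $|g_i-m_i|\le C\epsilon|m_i|$ and $|w_i^{-1}+m_i|\le C\epsilon|m_i|\le|m_i|$. By \eqref{eq:Z} and \eqref{eq:expand}, $\|G_{ii}\|_{L^s}\le|w_i|^{-1}(1+C\sqrt\epsilon)\le4|m_i|$. Therefore $\Gamma\le16|m|_2^2\le\Gamma_0$, where $\Gamma_0=256/c_0^2$.

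\emph{Step 3: induction on $\eta$.} For $\eta\ge1$ we have $\Gamma\le1$. The inequality $|\partial_\eta G_{jj}|\le\Im G_{jj}/\eta$ implies $\Gamma(x+\iu\eta)\le4\Gamma(x+2\iu\eta)$. If $\Gamma(x+2\iu\eta)\le\Gamma_0$, then $\epsilon\le(1+4\Gamma_0)/K_0^2$ at $x+\iu\eta$, and Step 2 gives $\Gamma(x+\iu\eta)\le\Gamma_0$. So $\Gamma\le\Gamma_0$ on $\cD'$, and the lemma follows from Steps 1 and 2.
\end{proof}

Let $\cV$ be the set of columns of $X$ and $W$, and put $e(z)=\max_{u,v\in\cV}|\ip u{Gv}-\ip u{mv}|$. The bound in the next lemma integrates to $O(1/q)$ over $\eta$, with no logarithm.

\begin{lemma}[Bilinear forms]\label{lem:iso}
For each $\alpha>0$ there is $C_\alpha$ such that, with probability at least $1-\alpha$, for all $z\in\cD$ and $v\in\cV$,
\[
e(z)\le C_\alpha\big\{(q\eta)^{-3/2}+q^{-1}\eta^{-19/20}\big\},\qquad |Gv|_2\le C_\alpha\eta^{-1/2}.
\]
\end{lemma}

\begin{proof}
Fix $u,v\in\cV$ and $z\in\cD'$. By \eqref{eq:schur}, $Gv=-v/w+f/w-(Z/w)Gv$, with entrywise products. Put $\mathcal F=\ip{u/w}f$ and $\mathcal Z=|uZ/w|_2$. Lemma~\ref{lem:diag} and H\"older's inequality give
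\begin{equation}\label{eq:split}
|\ip u{Gv}-\ip u{mv}-\mathcal F|\le C(q\eta)^{-2}+\mathcal Z\,|Gv|_2,\qquad
\|\mathcal Z\|_{L^s}\le\frac Cq|u|_5|m|_{10/3}\le\frac C{q\eta^{2/5}} .
\end{equation}

\emph{Step 1: the norm of $Gv$.} Let $\Xi=\sup_{H\in\cH}\E|Gv|_2^2$. Take $u=v$ in \eqref{eq:split}, and use $\eta|Gv|_2^2=\Im\ip v{Gv}$ and $\E\mathcal F=0$. This gives $\eta\Xi\le C+Cq^{-1}\eta^{-9/10}(\eta\Xi)^{1/2}$, so $\Xi\le C/\eta$. In particular $\E|f_i|^2\le\E|G^{(i)}v|_2^2\le C/\eta$.

\emph{Step 2: the variance of $\mathcal F$.} For $i\ne l$, let $f_i^{(l)}$ be $f_i$ computed from $H^{(l)}$. Both $f_i$ and $f_i^{(l)}$ are centered given $H^{(i)}$, while $f_l^{(i)}$ is a function of $H^{(i)}$. The same holds with $i$ and $l$ exchanged. Hence
\[
\E f_i\bar f_l=\E(f_i-f_i^{(l)})\overline{(f_l-f_l^{(i)})}.
\]
Applying \eqref{eq:schur} to $H^{(i)}$ at the index $l$ gives $f_i-f_i^{(l)}=(G^{(i)}h_i)_l\,(v_l-f_l^{(i)})$. Given $H^{(i)}$, the first factor has second moment at most $1/(n\eta^2)$ and the second factor is fixed. Therefore
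\[
|\E f_i\bar f_l|\le\frac{(|v_i|+\sqrt\Xi)(|v_l|+\sqrt\Xi)}{n\eta^2}.
\]
Since $\av{|u/w|(1+|v|)}\le C$ and $|u/w|_2\le C/\eta$, summing gives $\E|\mathcal F|^2\le C/(n\eta^3)$.

\emph{Step 3: uniformity.} For dyadic $y\in[1/q,1]$, let $\mathcal S_y=\{z\in\cD':y/2\le\eta\le3y\}$, which has area $O(y)$. With integrals taken with respect to area, put
\[
F_y=\Big(y^{-2}\sum_{u,v}\int_{\mathcal S_y}|\mathcal F|^2\Big)^{1/2},\qquad
Y_y=\Big(y^{-2}\sum_u\int_{\mathcal S_y}\mathcal Z^s\Big)^{1/s}.
\]
Then $\E F_y^2\le C(qy)^{-4}$ and $\E Y_y^s\le Cy^{-1}(qy^{2/5})^{-s}$. By Markov's inequality, the probability that $F_y>C_\alpha(qy)^{-3/2}$ or $Y_y>C_\alpha q^{-1}y^{-9/20}$ is at most $C\{(qy)^{-1}+y\}/C_\alpha^2$. The sum over dyadic $y$ is below $\alpha$ for large $C_\alpha$.

Work outside these events, and let $z\in\cD$ with $y\le\eta\le2y$. The disc of radius $\eta/2$ about $z$ lies in $\mathcal S_y$. For $z'$ in this disc, the resolvent identity gives $|G(z')v|_2\le2|G(z)v|_2$. Also $\eta|G(z)v|_2^2\le C+e(z)$. The function $\ip u{Gv}-\ip u{mv}$ is holomorphic, so it equals its average over the disc. By \eqref{eq:split} and Jensen's inequality,
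\[
e(z)\le C(q\eta)^{-2}+CF_y+CY_y\,\eta^{-1/2}(1+e(z))^{1/2}.
\]
As $Y_y\eta^{-1/2}$ is bounded, so is $e(z)$. Both claims follow.
\end{proof}

\begin{lemma}[Entries of $Gv$]\label{lem:sup}
If $K_0$ is large enough, then with probability tending to one, $|Gv|_\infty\le C(n^{1/5}\eta^{-1}+n^{1/10}\eta^{-2})$ for all $z\in\cD$ and $v\in\cV$.
\end{lemma}

\begin{proof}
Bennett's inequality states that a sum of independent centered real variables bounded by $b$, with total variance at most $V$, exceeds $tb$ with probability at most $\{\mathrm eV/(tb^2)\}^t$. Apply it to the real and imaginary parts of $h_i^Ty$, with $V=|y|_2^2$ and $b=L\max_{j\ne i}|y_j|/q+n^{1/10}|y|_2$. For $y$ independent of $h_i$, this gives
\[
|h_i^Ty|\le C\Big(q^{-1}\max_{j\ne i}|y_j|+n^{1/10}|y|_2\Big)
\]
with probability at least $1-n^{-20}$. By a union bound, this holds for all $i$, all $z$ in an $n^{-2}$-net of $\cD$, and all $y$ that are columns of $G^{(i)}$ or equal $G^{(i)}v$.

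The columns give $|G^{(i)}h_i|_\infty\le C/(q\eta)\le1$. So $\max_{j\ne i}|(G^{(i)}v)_j|\le2|Gv|_\infty$ by \eqref{eq:schur}. Using \eqref{eq:schur} again,
\[
|Gv|_\infty\le\eta^{-1}\big(|v|_\infty+Cq^{-1}|Gv|_\infty+Cn^{1/10}\eta^{-1}\big).
\]
Absorb the middle term on the left, and use $|v|_\infty\le Cn^{1/5}$. The bound extends from the net because $|\partial_zGv|_\infty\le C\sqrt n\,\eta^{-2}\le Cn$.
\end{proof}

For $0<\delta\le c_0/2$, choose $\tau_\delta\in[c_0,2]$ with $\mu((\tau_\delta,\infty))=\delta$. Put $N_0(z)=\ip X{mX}$. The next lemma is where we use that only a small fraction of the spectrum is removed. The matrix $N_0$ can be singular deeper in the spectrum, which is the source of Theorem~\ref{thm:sharp}(c).

\begin{lemma}[The outer part of the spectrum]\label{lem:edge}
There are constants $\delta_0$ and $C$ such that the following hold for $|x|\le4$ and $0<\eta\le1$.
\begin{enumerate}
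\item[(a)] If $\delta\le\delta_0$, $|x|\ge\tau_\delta$ and $\eta\le\delta^2$, then $\av{v^2\Im m}\le C\delta^{1/10}$ for $v\in\cV$.
\item[(b)] If $|x|\ge\tau_{\delta_0}$ or $\eta=1$, then $\|N_0(z)^{-1}\|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry take $x\ge0$. Let $\phi_i\in(0,\pi)$ be the argument of $-1/m_i$. We have
\[
\int\log(z-\lambda)\,\mu(d\lambda)=\av{\log(-1/m)}+\tfrac12\ip m{Sm},
\]
because both sides have derivative $-\av m$ and equal $\log z+o(1)$ as $\eta\to\infty$. Take imaginary parts and use $S\Im m=\Im(-1/m)-\eta$. The result is
\[
\av{\phi-\sin\phi\cos\phi}=\int\arg(z-\lambda)\,\mu(d\lambda)+\eta\av{\Re m}.
\]
Let $x\ge\tau_\delta$ and $\eta\le\delta^2$. Then $\arg(z-\lambda)\le\delta$ for $\lambda<x-\delta$, and the density bound gives $\mu([x-\delta,\infty))\le C\delta$. So the right side is at most $C\delta$. As $\phi-\sin\phi\cos\phi\ge c\phi^3$ on $[0,\pi]$, we obtain $\av{\phi^3}\le C\delta$. Part (a) follows from $\av{v^2|m|\sin\phi}\le|v|_5^2|m|_2|\sin\phi|_{10}$.

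For (b), let $a\in\mathbb C^d$ be a unit vector and $v=Xa$. Then $a^*N_0a=\av{|v|^2m}$, with $|v|_2\ge c$ and $|v|_5\le C$. Suppose $x\ge\tau_{\delta_0}$ and $\eta\le\delta_0^2$. At most $C\delta_0n$ indices have $\phi_i>\pi/3$. At the others, $-\Re m_i\ge|m_i|/2\ge c$, since $|1/m_i|\le|z|+2/|z|$. By H\"older's inequality, $-\Re a^*N_0a\ge c-C\delta_0^{1/10}$, which is positive once $\delta_0$ is fixed small enough. If instead $\eta\ge\delta_0^2$, then $\Im m_i\ge\eta/(|z|+2)^2$, so $\Im a^*N_0a\ge c\delta_0^2$. In both cases $|a^*N_0a|$ is bounded below.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:extra}}\label{app:prop}

\begin{proof}
Let $\lambda_1,\lambda_2,\dots$ be the eigenvalues of $\bar A$ in order of decreasing magnitude.

\emph{Step 1: the cutoffs.} Lemma~\ref{lem:diag} and \eqref{eq:expand} show that $n^{-1}\operatorname{tr}G-\av m\to0$ in probability for each fixed $z$ with $|x|\le5$ and $1\le\eta\le2$. So the L\'evy distance between $\mu$ and the empirical spectral distribution of $H$ tends to zero in probability. Fix $\delta\le\delta_0$. By the density bound, $H$ has at least $\delta n/2$ eigenvalues above $\tau_\delta$ with probability tending to one. So does $\bar A\succeq H$. By Weyl's inequality and \eqref{eq:bvh}, $|\lambda_{d+1}|\le\|H\|\le4$. Thus, with probability tending to one,
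\begin{equation}\label{eq:cut}
\tau_\delta\le|\lambda_j|\le4\qquad(d<j\le k_n+1).
\end{equation}
In particular the rank of $\bar A$ exceeds $k_n$.

\emph{Step 2: the resolvent of $\bar A$.} Fix $\alpha>0$. Work on the events of Lemmas~\ref{lem:iso} and~\ref{lem:sup}, and on \eqref{eq:cut} with $\delta=\delta_0$. Constants may now depend on $\alpha$. Let $\bar G=(\bar A-z)^{-1}$ and $B=(\gamma^{-1}I+\ip X{GX})^{-1}$. The Woodbury formula gives
\[
\gamma\bar GX=GXB,\qquad \bar GW=GW-GXB\ip X{GW}.
\]
Put $\eta_0=K/q$, where $K\ge2K_0$ is a constant. Let $\cD_*$ be the set of $z$ with $\eta\ge\eta_0$ that are covered by Lemma~\ref{lem:edge}(b). For $K$ and then $n$ large, $e(z)+\gamma^{-1}$ is as small as we wish on $\cD_*$. Hence $\|B\|\le C$ and $\|B-N_0^{-1}\|\le C(e+\gamma^{-1})$ there. It follows that on $\cD_*$
\begin{equation}\label{eq:psi}
\gamma\ip W{\bar GX}=\psi(z)+O(e(z)+\gamma^{-1}),\qquad \psi(z)=\ip W{mX}\ip X{mX}^{-1},
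\end{equation}
and $\psi$ is bounded. Moreover, for each column $u$ of $[\,W\ \ \gamma X\,]$, the vector $\bar Gu$ is a combination of the $Gv$, $v\in\cV$, with bounded coefficients. By Lemmas~\ref{lem:iso} and~\ref{lem:sup} and the inequality $|y|_4^2\le|y|_2|y|_\infty$,
\begin{equation}\label{eq:Gbar}
|\bar Gu|_2\le C\eta^{-1/2},\qquad |\bar Gu|_4\le C(n^{1/10}\eta^{-3/4}+n^{1/20}\eta^{-5/4}).
\end{equation}
By conjugation, the same estimates hold in the lower half-plane.

\emph{Step 3: a contour formula.} This step is a form of the inversion formula of \citet{pleijel1963}. Fix $k$, and put $\tau=|\lambda_{k+1}|$ and $z_\pm=\pm\tau+\iu\eta_0$. Let $\mathcal C$ be the positively oriented boundary of the rectangle $[-\tau,\tau]\times[-1,1]$, with the points $|\eta|<\eta_0$ removed. Define
\[
\varphi(\lambda)=\frac1{2\pi\iu}\int_{\mathcal C}\frac{dz}{z-\lambda},\qquad\text{so that}\qquad \varphi(\bar A)=-\frac1{2\pi\iu}\int_{\mathcal C}\bar G\,dz .
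\]
Integrating over the two removed segments gives, for $|\lambda|\ne\tau$,
\[
1\{|\lambda|<\tau\}-\varphi(\lambda)=\frac1\pi\arctan\frac{\eta_0}{\tau-\lambda}+\frac1\pi\arctan\frac{\eta_0}{\tau+\lambda}.
\]
Now use $|\arctan(\eta_0/t)-\eta_0t/(t^2+\eta_0^2)|\le C\eta_0^2/(t^2+\eta_0^2)$. For every $j$,
\begin{equation}\label{eq:pleijel}
1\{j>k\}-\varphi(\lambda_j)=\frac{\eta_0}\pi\Re\Big(\frac1{\lambda_j-z_-}-\frac1{\lambda_j-z_+}\Big)+O\Big(\sum_\pm\frac{\eta_0^2}{|\lambda_j-z_\pm|^2}\Big).
\end{equation}
This includes ties $|\lambda_j|=\tau$, where both sides are bounded and the sum in the error term is at least one.

\emph{Step 4: proof of (i).} Let $v$ be a column of $W$ and $u$ a column of $\gamma X$. By \eqref{eq:pleijel}, Cauchy--Schwarz, \eqref{eq:psi} and \eqref{eq:Gbar},
\[
|\ip v{\{M_k-\varphi(\bar A)\}u}|\le C\sum_\pm\Big(\eta_0|\ip v{\bar G(z_\pm)u}|+\eta_0^2|\bar G(z_\pm)v|_2|\bar G(z_\pm)u|_2\Big)\le C\eta_0 .
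\]
By \eqref{eq:odd} the function $\psi$ is even, and $z\mapsto-z$ maps $\mathcal C$ to itself with the same orientation. Therefore
\[
\int_{\mathcal C}\psi(z)\,dz=0 .
\]
This is the cancellation between positive and negative eigenvalues. With \eqref{eq:psi} and Lemma~\ref{lem:iso}, it leaves
\[
\gamma\|\ip W{\varphi(\bar A)X}\|\le C\int_{\mathcal C}(e+\gamma^{-1})\,|dz|\le C(q^{-1}+\gamma^{-1}).
\]
Neither the event nor the constants depend on $k$, so (i) follows.

\emph{Step 5: proof of (iii).} The right side of \eqref{eq:pleijel} is $O(\sum_\pm\eta_0/|\lambda_j-z_\pm|)$. So for each column $u$ of $[\,W\ \ \gamma X\,]$,
\[
|\{M_k-\varphi(\bar A)\}u|_4\le Cq\eta_0\sum_\pm|\bar G(z_\pm)u|_2\le Cq^{1/2}.
\]
Integrating \eqref{eq:Gbar} along $\mathcal C$ gives $|\varphi(\bar A)u|_4\le C(n^{1/10}+n^{1/20}q^{1/4})\le Cq^{1/2}$.

\emph{Step 6: proof of (ii).} Fix $\delta\le\delta_0$. Let $\eta=\delta^2$ and $\tau_\delta\le|x|\le4$, and let $u$ be a column of $W$. The squared $|\cdot|_2$ norm of the projection of $u$ onto eigenvectors with $|\lambda_j-x|\le\eta$ is at most
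\[
2\eta^2|\bar Gu|_2^2\le C\eta\max_{v\in\cV}\Im\ip v{Gv}\le C\eta\{\delta^{1/10}+o(1)\},
\]
by Step 2 and Lemmas~\ref{lem:iso} and~\ref{lem:edge}(a). Here $C$ does not depend on $\delta$. Cover the range \eqref{eq:cut} by $C/\eta$ such intervals. This gives $|(M_d-M_{k_n})u|_2^2\le C\delta^{1/10}+o(1)$ with probability at least $1-\alpha-o(1)$. Since $\delta$ and $\alpha$ are arbitrary, (ii) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:causal}}

\begin{proof}
The claims for the direct effect are contained in Theorem~\ref{thm:main}. Let $b$ and $a_t$ be the columns of $W\ip WW^{-1}$ and $a_w$ that belong to $T$, and let $M_W$ project onto the orthogonal complement of the columns of $W$. The residuals are orthogonal to $W$, so for every outcome vector
\[
\hat\theta_t\hat\beta_x=\ip bY-\hat\beta_t=\ip{b-a_t}Y,\qquad \hat\xi\hat\beta_x=M_WY-\hat\eps^{(k)} .
\]
Thus $\hat\theta_t\hat\beta_x$ has weights $b-a_t$, and
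\[
(\hat\sigma_\nie^{(k)})^2=|b\,(M_WY-\hat\eps^{(k)})|_2^2+|(b-a_t)\hat\eps^{(k)}|_2^2 .
\]
The same identities hold for the oracle. In particular $\hat\Psi_\nie^{(k)}-\tilde\Psi_\nie=\tilde\beta_t-\hat\beta_t^{(k)}$, which is uniformly $o_p(n^{-1/2})$ by \eqref{eq:betaw}. The standard errors agree uniformly up to $o_p(1)$ by \eqref{eq:resid} and \eqref{eq:weights}, since $|b|_4=O_p(1)$ and $|\tilde\eps-\eps|_4=o_p(1)$.

By the delta method, $\sqrt n(\tilde\Psi_\nie-\Psi_\nie)$ is asymptotically normal with variance $\beta_x^T\Sigma_{\theta_t}\beta_x+\theta_t\Sigma_{\beta_x}\theta_t^T$. This is the limit of $\tilde\sigma_\nie^2$, and it is positive unless $\theta_t$ and $\beta_x$ both vanish. Slutsky's theorem completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

In parts (a) and (c), put $\gamma=\sqrt{\Delta_n}$ and $H=E/(\sigma_n\sqrt n)$, with no truncation.

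\begin{proof}[Proof of (a)]
We may take $X_i\ge0$. Write $\nu_j=\E X_i^j$. By \eqref{eq:bvh}, $\|H\|=O_p(1)$, so Lemma~\ref{lem:lead} and its proof apply. They give $J^2\to1$ and $\Lambda\to\nu_2$ in probability. From \eqref{eq:eig},
\[
M_1X=X-J\hat X=(1-J^2)X-\frac{JH\hat X}{\gamma\Lambda},\qquad 1-J^2=\frac{\ip{\hat X}{H\hat X}}{\gamma\Lambda^2},
\]
and $\hat X=J\{X+HX/(\gamma\Lambda)\}+O_p(\gamma^{-2})$ in $|\cdot|_2$.

For $u,v\in\{1,X\}$, means and variances give $\gamma\ip u{Hv}=o_p(1)$ and $\ip u{H^2v}=\nu_1\av{uvX}+o_p(1)$. Here we use $\rho_n\to0$ and $\E[H_{ij}^2\mid X]=X_iX_j(1-\rho_nX_iX_j)/n$ for $i\ne j$. Hence, in probability,
\[
\gamma^2\ip1{M_1X}\to\frac{2\nu_1^2\nu_3}{\nu_2^3}-\frac{\nu_1}{\nu_2}\ge\frac{\nu_1}{\nu_2}>0,
\]
where the inequality uses $\nu_1\nu_3\ge\nu_2^2$. By \eqref{eq:normal},
\[
\Omega_1(\hat\beta_w^{(1)}-\tilde\beta_w)=\ip W{M_1X}\beta_x+O_p(n^{-1/2}\gamma^{-1}).
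\]
The error is $o_p(\gamma^{-2})$, the first column of $W$ is $1$, and $\|\Omega_1\|$ is bounded with probability tending to one. The claim follows.
\end{proof}

\begin{proof}[Proof of (b)]
Given $(X,\bC,A)$, write $T=\bar T+\zeta$, where the $\zeta_i$ are independent, bounded and centered, with variances at least $c$. Means and variances give $|M_k\zeta|_2^2\ge c(1-\kappa)-o_p(1)$ and $|P_k\zeta|_2^2\ge c\kappa-o_p(1)$. Let $\mathcal L$ be the span of $1$, $\bar T$, $M_k\bar T$ and the columns of $\bC$ and $X$. Its dimension is bounded, so the projections of $\zeta$ and $M_k\zeta$ onto it are $o_p(1)$ in $|\cdot|_2$. For every real $t$,
\[
|(M_k-t)\zeta|_2^2=(1-t)^2|M_k\zeta|_2^2+t^2|P_k\zeta|_2^2 .
\]
So with probability tending to one, $M_kT$ is at distance at least $c'>0$ from the column space of $D$.

The normal equations give
\[
\ip T{M_kW}(\hat\beta_w^{(k)}-\tilde\beta_w)=\ip{M_kT}{Y-W\tilde\beta_w}.
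\]
Given $(D,A)$, the right side is a constant plus $\ip a\eps$, where $a-M_kT$ lies in the column space of $D$. Thus $|a|_2\ge c'$. The right side then has conditional second moment at least $c/n$, and its fourth moment is at most $C$ times the square of its second. By the Paley--Zygmund inequality it is not $o_p(n^{-1/2})$. Since $\ip T{M_kW}=O_p(1)$, neither is $\hat\beta_w^{(k)}-\tilde\beta_w$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $\pi_0=\kappa/3$ and $W=[\,1\ \ T\,]$. Let $T_i$ be Bernoulli$(\pi_0)$, $\chi_i$ uniform on $\{1,2\}$ and $\eps_i$ standard normal, all independent. Put $X_i=\{a+(1-a)T_i\}\chi_i$, with $a>0$ chosen below, and $\beta_x=1$. Let $E_{ij}$ be $N(0,\sigma_n^2)$ if $T_i\ne T_j$, and zero otherwise. Both assumptions hold.

The nonzero eigenvalues of $H$ are plus and minus the singular values of a Gaussian block with about $\pi_0n$ rows and $(1-\pi_0)n$ columns. Put $t_0=(\sqrt{1-\pi_0}-\sqrt{\pi_0})/2$. The smallest singular value is at least $2t_0-o_p(1)$ \citep{davidson2001}, and the singular values have a limiting distribution $\nu$ on $[2t_0,2]$ \citep{marchenko1967}. For $t\in(0,t_0]$, the diagonal entries of $G(t)$, averaged over treated and over untreated nodes, therefore converge to
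\[
m_1(t)=\int\frac{t}{\lambda^2-t^2}\,\nu(d\lambda)>0,\qquad m_0(t)=\frac{\pi_0m_1(t)-(1-2\pi_0)/t}{1-\pi_0}.
\]
The law of $H$ is invariant under rotations within each of the two groups. So, in probability,
\[
\ip X{G(t)X}\to N(t)=\E[X_i^2T_i]m_1(t)+\E[X_i^2(1-T_i)]m_0(t),\qquad \ip T{G(t)X}\to\E[X_iT_i]m_1(t).
\]
The convergence is uniform on compact subsets of $(0,t_0]$, where $\|G(t)\|$ is bounded.

Choose $a$ so small that $N(t_0)>0$. Since $N(t)\to-\infty$ as $t\downarrow0$, we have $N(t_1)<0$ for some $t_1\in(0,t_0)$. With probability tending to one, the equation $\ip X{G(t)X}=-1/\gamma$ therefore has a root $t\in(t_1,t_0)$. This root is a simple eigenvalue of $\gamma XX^T/n+H$, with eigenvector $v=G(t)X$. The matrix has rank at most $2\sum_iT_i+1$, and its leading eigenvalue diverges. So the index $k$ of $v$ satisfies $2\le k\le\kappa n$. Moreover
\[
|\ip T{(M_{k-1}-M_k)X}|=\frac{|\ip Tv\ip vX|}{|v|_2^2}=\frac{|\ip T{G(t)X}|}{\gamma|v|_2^2}\ge\frac c\gamma .
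\]
Hence $\|\ip W{M_lX}\|\ge c/(2\gamma)$ for some $l\in\{k-1,k\}$. This index is a function of $(D,A)$, so $\ip{M_lW}\eps=O_p(n^{-1/2})=o_p(\gamma^{-1})$. The claim follows from \eqref{eq:normal}, because $\|\Omega_l\|\le\|\ip WW\|\le2$.
\end{proof}

\end{document}
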